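\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}

\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\st}[1]{\xrightarrow{\,#1\,}}

\title{Round the Rim, Then Fill It In:\\
A Short Proof of Shape Self-Assembly in Oritatami}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Shape Self-Assembly in Oritatami}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Oritatami models a molecule that folds on the triangular lattice while it is
being transcribed. Demaine et al.\ (2018) proved that every finite shape,
enlarged by any of three scaling schemes at any scale $n\geq3$, can be folded by
a tight oritatami system with delay~$1$, a seed of size~$3$ and a universal set
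of $114$ bead types. Their proof treats five families of scales separately, and
uses more than a hundred drawn routings and a Jordan curve argument.

This article proves the same theorem with one construction for all schemes and
scales. A greedy tour covers the two outer rings of every cell, and one detour
per cell covers the rest. The cells are taken in an order that makes the overlaps
between them harmless, so no catalogue of routings and no topology is needed.
\end{abstract}

%======================================================================
\section{Introduction}
%======================================================================

An RNA strand begins to fold long before its last nucleotide has been produced.
Geary, Rothemund and Andersen~\cite{GRA} turned this \emph{cotranscriptional
folding} into a method for building nanoscale tiles. Oritatami
systems~\cite{GMSS} are a discrete model of the process. A chain of beads grows
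on the triangular lattice, and each bead settles where it and the next few beads
can form the most bonds. The number of beads taken into account is the
\emph{delay}. At delay~$1$ there is no lookahead, so each bead must be steered by
beads that are already in place.

The model can simulate Turing machines~\cite{GMSS2}. Its ability to build shapes
was studied by Demaine, Hendricks, Olsen, Patitz, Rogers, Schabanel, Seki and
Thomas~\cite{DHO}. They replace each point of a shape by a hexagonal cell,
following one of three schemes $\sA_n$, $\sB_n$, $\sC_n$. Their central theorem
states that for $n\geq3$ the result can always be folded at delay~$1$. In related
work, Han and Kim~\cite{HK} fold enlarged paths, with partially covered cells,
and Kano and Seki~\cite{KS} show that it is P-complete to check whether a given
deterministic system at delay~$3$ folds a given shape.

The proof in~\cite[Section~5]{DHO} is the only earlier one that we know. It adds
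the cells one by one, each time splicing a prepared routing into the current
path. Large cells are handled by an algorithm with six regions and four parity
cases. Small cells are handled by tables that depend on the scheme, the scale and
the neighbors already covered; there are $33$ routings for $\sA_4$ alone. At
scale $\sA_3$ the sides of a new cell may have been covered in an unusable order.
These ``anomalies'' call for a further family of repair routings, and for the
Jordan curve theorem to limit their number.

\paragraph{Our results.}
We give a short, self-contained proof of this theorem (Theorem~\ref{thm:main}),
with the same scales, delay, arity, seed size and number of bead types. The other
results of~\cite{DHO} are not considered here. The proof rests on three ideas.
\begin{enumerate}
\item The two outer rings of all cells are covered \emph{in the order in which
they will fold} (Section~\ref{sec:tour}). Whatever the path meets on the way is
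earlier, and can steer the next bead.
\item Each cell adopts all its unadopted neighbors as soon as it is entered
(Section~\ref{sec:order}). Then every neighbor of the current cell, apart from
its parent, is either finished or not yet started. This replaces both the tables
and the analysis of anomalies.
\item The rest of a cell is filled afterwards, from the outside in
(Section~\ref{sec:fill}). It is then walled in by earlier beads, so one induction
handles all sizes with no parity cases.
\end{enumerate}

\paragraph{Ideas taken from earlier work.}
Tight systems and the encoding by $19$ colors are due to~\cite{DHO}; we reprove
the encoding in Lemma~\ref{lem:beads}. Our guided steps and doors adapt the
supports, bouncers and clean edges of that paper, which also uses self-supporting
zigzags. Covering a region by walking around a spanning tree of cells is a
classical device (see, e.g.,~\cite{GR}), and so is growing a Hamiltonian cycle of
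a triangular grid by local detours~\cite{Arkin,GOW}. Our order on the cells is
the familiar stack search that marks a vertex when it is pushed.

%======================================================================
\section{Definitions}
%======================================================================

\subsection{Oritatami systems with delay 1}

The triangular lattice $\T$ has vertex set $\mathbb Z^2$. Two vertices are
adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. We draw $(1,0)$
pointing east and $(0,1)$ pointing southwest. The two common neighbors of the
ends of an edge are the \emph{apexes} of that edge.

An \emph{oritatami system} (OS) has a finite set $U$ of \emph{bead types}, a
\emph{transcript} $\tau_0\cdots\tau_N$ over $U$, a symmetric \emph{rule}
$\heartsuit\subseteq U^2$, a \emph{delay} and an \emph{arity}~$\alpha$. A
\emph{configuration} is a self-avoiding path $r_0\cdots r_k$ in $\T$, with
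$k\leq N$, together with a set of \emph{bonds}. A bond may join $r_i$ and $r_j$
if they are adjacent, $|i-j|>1$ and $\tau_i\mathbin\heartsuit\tau_j$. No vertex
may have more than $\alpha$ bonds.

We only need the dynamics at delay~$1$. The system starts from a configuration
called the \emph{seed}. At each step it considers all configurations that prolong
the path by one vertex and keep the existing bonds, and moves to one with the
most bonds. It stops when the path cannot be prolonged. It \emph{folds} a set
$X\subseteq\T$ if every choice is unique and the final path has vertex set~$X$.
It is \emph{tight} if each bead after the seed has exactly one position in which
it can bond, and makes exactly one bond when placed there.

\subsection{Shapes and scaling schemes}

A \emph{shape} is a finite, nonempty, connected subset of $\T$. Let
\begin{align*}
H_k&=\{(i,j): |i|<k,\ |j|<k,\ |i-j|<k\},\\
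H'_k&=\{(i,j): -k<i\leq k,\ -k<j\leq k,\ -k\leq i-j<k\}.
\end{align*}
Thus $H_1$ is a point and $H'_1$ is a triangle. A \emph{hexagon} is a translate
of $H_k$ or $H'_k$ with $k\geq2$. The sides of $H_k$ have $k$ vertices, and those
of $H'_k$ have alternately $k$ and $k+1$.

For a set $K$, let $K^\circ$ consist of the vertices of $K$ whose six neighbors
are in $K$, and let $\partial K=K\setminus K^\circ$. Then $H_k^\circ=H_{k-1}$ and
$(H'_k)^\circ=H'_{k-1}$. The boundary $\partial K$ of a hexagon is a cycle with
six \emph{corners}. A corner has one neighbor in $K^\circ$, and any other
boundary vertex has two. Each boundary edge has an \emph{inner} apex, in
$K^\circ$, and an \emph{outer} apex, outside~$K$.

A scaling scheme $\Lambda$ is given by a linear map $\lambda$ and a hexagon
$\mu$. The \emph{cell} of $a\in\T$ is $\Lambda(a)=\lambda(a)+\mu$, and
$\Lambda(S)=\bigcup_{a\in S}\Lambda(a)$. The three schemes of~\cite{DHO} are:
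\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
\Lambda&\lambda(1,0)&\lambda(0,1)&\mu\\
\midrule
\sA_n&(n-1,1-n)&(n-1,2n-2)&H_n\\
\sB_n&(n-1,-n)&(n,2n-1)&H_n\\
\sC_n&(n,-n)&(n,2n)&H'_n\\
\bottomrule
\end{array}
\]
The cells form a honeycomb. The cells of adjacent points are called
\emph{neighbors}, and each side of a cell \emph{faces} one of its six neighbors.
In $\sB_n$ and $\sC_n$ the cells are pairwise disjoint. In $\sA_n$ two neighbors
share exactly one side, corners included, and other pairs are disjoint. So in
$\sA_n$ a corner lies in three cells and any other boundary vertex in two. In all
three schemes, the interior $P^\circ$ of a cell $P$ meets no other cell.

%======================================================================
\section{Folding every shape at scale $\geq3$ with delay 1}
%======================================================================

\begin{theorem}[Demaine et al.~\cite{DHO}]\label{thm:main}
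There are a set of $114$ bead types and a rule with the following property. For
every shape $S$, every $n\geq3$ and every $\Lambda\in\{\sA_n,\sB_n,\sC_n\}$, some
tight OS with these bead types, this rule, delay~$1$ and arity~$4$ folds
$\Lambda(S)$ from a seed of size~$3$.
\end{theorem}

Fix $S$, $n$ and $\Lambda$. We first reduce the theorem to finding a suitable
Hamiltonian path of $\Lambda(S)$, and then build that path in two passes.

%----------------------------------------------------------------------
\subsection{From guided paths to tight systems}
%----------------------------------------------------------------------

\begin{definition}
A step from $u$ to $v$ in a path is \emph{guided}, written $u\st{q,p}v$, if
$q,p,v$ are three consecutive neighbors of $u$, in either direction of rotation,
and both $q$ and $p$ come before $u$ in the path. We call $p$ the \emph{support}
and $q$ the \emph{bouncer}. A self-avoiding path is \emph{guided} if its first
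three vertices form a triangle and all subsequent steps are guided.
\end{definition}

The apexes of the edge $up$ are $q$ and $v$. Since $q$ is occupied, a bead that
follows $u$ and bonds to $p$ has to go to $v$.

\begin{lemma}\label{lem:beads}
There are a set of $114$ bead types and a rule with which the vertex set of any
guided path is folded by a tight OS of delay~$1$ and arity~$4$, from a seed of
size~$3$.
\end{lemma}

\begin{proof}
Color $(i,j)$ with $\chi(i,j)=2i+3j\in\mathbb Z/19\mathbb Z$. The six neighbors
of the origin get the colors $\pm2,\pm3,\pm5$, and the twelve vertices at
distance~$2$ get $\pm1,\pm4,\pm6,\pm7,\pm8,\pm10$. So $\chi$ is injective on each
ball of radius~$2$, and distinct vertices at distance at most~$4$ have distinct
colors. The bead types are the $19\cdot6=114$ pairs $(k,k')$ with
$k'-k\in\{\pm2,\pm3,\pm5\}$. Put $(k,k')\mathbin\heartsuit(l,l')$ if $k'=l$ or
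$l'=k$.

Let $r_0\cdots r_N$ be guided. For $i\geq3$, let $p_i$ be a support of the step
to $r_i$, and put $p_0=p_2=r_1$ and $p_1=r_0$. Set
$\tau_i=(\chi(r_i),\chi(p_i))$. The seed is $r_0r_1r_2$, in which no bond is
possible.

Suppose that $r_0\cdots r_{i-1}$ has been folded, with all its possible bonds.
Bead $i$ can only bond to a vertex $r_j$ within distance~$2$ of $r_{i-1}$, and
only if $\chi(p_j)=\chi(r_i)$ or $\chi(p_i)=\chi(r_j)$. Each equation compares
vertices at distance at most~$4$, so it forces them to coincide. The first is
then impossible, as $p_j$ is occupied and $r_i$ is not. The second gives
$r_j=p_i$. The only free common neighbor of $r_{i-1}$ and $p_i$ is $r_i$, so bead
$i$ goes to $r_i$ and makes exactly one bond. The arity never prevents this bond:
the support has two neighbors to which it is not bonded, namely its two neighbors
along the path, or $r_1$ and $r_2$ if it is $r_0$. \qed
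\end{proof}

\begin{lemma}[Fans]\label{lem:fan}
Let a guided path end at $u$, and let $q_1,\dots,q_k$ be consecutive neighbors of
$u$. If $q_1,\dots,q_j$ are on the path, where $j\geq2$, and the others are not,
then appending $q_{j+1},\dots,q_k$ gives a guided path.
\end{lemma}

\begin{proof}
The new steps are $u\st{q_{j-1},q_j}q_{j+1}$ and $q_l\st{q_{l-1},u}q_{l+1}$ for
$j<l<k$. \qed
\end{proof}

%----------------------------------------------------------------------
\subsection{Ordering the cells}\label{sec:order}
%----------------------------------------------------------------------

As the \emph{root}, take a cell $\Lambda(a)$, $a\in S$, for which $\lambda(a)$
has the least second coordinate. We \emph{process} the root by the following
recursion. When a cell is \emph{started}, it at once \emph{adopts} as its
children all neighboring cells of the shape that are neither the root nor already
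adopted. It then processes its children one after the other, and is
\emph{finished}.

The sides of each processed cell are numbered $0,\dots,5$ counterclockwise.
Side~$0$ faces the parent; for the root it is the north side. Children are
processed in the order of the sides that face them. Since $S$ is connected, each
of its cells is processed exactly once. At any time, the cells that are started
but not finished are the current cell and its ancestors.

\begin{lemma}\label{lem:order}
For every cell $Q$ of the shape:
\begin{enumerate}
\item[(a)] no ancestor of $Q$ other than its parent is a neighbor of $Q$;
\item[(b)] only sides $2$, $3$ and $4$ of $Q$ can face children of $Q$;
\item[(c)] the cell $Z$ facing side $5$ of $Q$ is not started before $Q$ is
finished.
\end{enumerate}
\end{lemma}

\begin{proof}
Sides $0$, $1$ and $5$ of the root face cells outside the shape, so the lemma
holds for the root. Any other cell $Q$ is adopted by the first of its neighbors
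to start, say $P$. This gives~(a). The cells facing sides $1$ and $5$ of $Q$ are
neighbors of $P$, so by~(a) they are not children of $Q$. This gives~(b).

For~(c), we may assume that $Z$ belongs to the shape. It is a neighbor of $Q$, so
it does not start before $P$. It is also a neighbor of $P$, so it is adopted by
$P$ or earlier. If $P$ adopts it, then it is processed after $Q$, because it
faces the next side of $P$. Otherwise it is not a descendant of $P$, and cannot
start until $P$ is finished. \qed
\end{proof}

%----------------------------------------------------------------------
\subsection{Rims, tracks and doors}
%----------------------------------------------------------------------

The \emph{rim} of a cell $P$ is $\partial P$. As $n\geq3$, the interior $P^\circ$
is a hexagon; its boundary is the \emph{track} of $P$. The following notation is
illustrated in Fig.~\ref{fig:notation}. We add a superscript when the cell must
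be specified.

Let $t_0,t_1,t_2$ be the first three vertices of side~$0$, counterclockwise. List
the track counterclockwise as $w_0,\dots,w_\ell$, where $w_0$ is the inner apex
of $t_1t_2$. Then $w_\ell$ is the inner apex of $t_0t_1$. Let $m_i$ be the outer
apex of $w_iw_{i+1}$, with indices modulo $\ell+1$. If $w_i$ is a corner of the
track, let $c_i$ be the corner of the rim adjacent to it. The $m_i$ are the
non-corner vertices of the rim, and $m_{-1}=t_1$ and $c_\ell=t_0$. Around $w_i$,
the neighbors
\begin{equation}\label{eq:fan}
w_{i-1},\ m_{i-1},\ (c_i),\ m_i,\ w_{i+1}
\end{equation}
are consecutive, where $c_i$ is omitted if $w_i$ is not a corner.

Let $Q$ be a child of $P$, and list the side of $P$ facing $Q$ counterclockwise
as $s_0,s_1,\dots$. The \emph{door} to $Q$ is the triple
$(x,y,z)=(s_{n-3},s_{n-2},s_{n-1})$. It exists because $n\geq3$, and $y$ is not a
corner. The door lines up with $Q$ as follows.
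\begin{itemize}
\item In $\sA_n$, we have $(t_2^Q,t_1^Q,t_0^Q)=(x,y,z)$.
\item In $\sB_n$ and $\sC_n$, the vertices $t_2^Q$ and $t_1^Q$ are the outer
apexes of $xy$ and $yz$, and $t_0^Q$ is adjacent to $z$.
\end{itemize}
Indeed, the honeycomb is invariant under rotation by $60^\circ$ in $\sA_n$ and
$\sB_n$, and by $120^\circ$ in $\sC_n$. So it is enough to read the claim off
these four cases, for $k=0,1,2$:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
&P&Q&s_j&t_k^Q\\
\midrule
\sA_n&\Lambda(0,0)&\Lambda(0,1)&(j,n-1)&(n-1-k,n-1)\\
\sB_n&\Lambda(0,0)&\Lambda(0,1)&(j,n-1)&(n-k,n)\\
\sC_n&\Lambda(0,0)&\Lambda(0,1)&(j,n)&(n-k,n+1)\\
\sC_n&\Lambda(0,1)&\Lambda(0,0)&(n-j,n+1)&(k,n)\\
\bottomrule
\end{array}
\]

\begin{figure}[t]
\centering
\tikzset{lat/.style={x={(0.92cm,0cm)},y={(-0.46cm,-0.797cm)},>=latex,
  baseline=(current bounding box.center),
  every node/.style={inner sep=1.5pt,font=\small}}}
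\begin{tikzpicture}[lat]
\node(t2)at(-2,-2){$t_2$};\node(t1)at(-1,-2){$t_1$};\node(t0)at(0,-2){$t_0$};
\node(m0)at(-2,-1){$m_0$};\node(w0)at(-1,-1){$w_0$};
\node(w5)at(0,-1){$w_5$};\node(m4)at(1,-1){$m_4$};
\node(c1)at(-2,0){$c_1$};\node(w1)at(-1,0){$w_1$};\node at(0,0){$o$};
\node(w4)at(1,0){$w_4$};\node(c4)at(2,0){$c_4$};
\node(m1)at(-1,1){$m_1$};\node(w2)at(0,1){$w_2$};
\node(w3)at(1,1){$w_3$};\node(m3)at(2,1){$m_3$};
\node(c2)at(0,2){$c_2$};\node(m2)at(1,2){$m_2$};\node(c3)at(2,2){$c_3$};
\foreach \a/\b in {t2/t1,t1/w0,w0/m0,m0/w1,w1/c1,c1/m1,m1/w2,w2/c2,c2/m2,
  m2/w3,w3/c3,c3/m3,m3/w4,w4/c4,c4/m4,m4/w5,w5/t0}{\draw[->](\a)--(\b);}
\end{tikzpicture}
\hfill
\begin{tikzpicture}[lat]
\node at(0,0){$w_i$};\node(v)at(1,0){$w_{i+1}$};
\node at(0,1){$x$};\node(y)at(1,1){$y$};\node(z)at(2,1){$z$};
\node(b)at(1,2){$w_0^Q$};\node(a)at(2,2){$w_\ell^Q$};
\draw[->](y)--(b);\draw[->](a)--(z);\draw[->](z)--(v);
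\end{tikzpicture}
\hfill
\begin{tikzpicture}[lat]
\node at(0,0){$w_i$};\node(v)at(1,0){$w_{i+1}$};
\node at(0,1){$x$};\node(y)at(1,1){$y$};\node(z)at(2,1){$z$};
\node(t2)at(1,2){$t_2^Q$};\node(t1)at(2,2){$t_1^Q$};\node(t0)at(3,2){$t_0^Q$};
\node(b)at(2,3){$w_0^Q$};\node(a)at(3,3){$w_\ell^Q$};
\draw[->](y)--(t2);\draw[->](t2)--(t1);\draw[->](t1)--(b);
\draw[->](a)--(t0);\draw[->](t0)--(z);\draw[->](z)--(v);
\end{tikzpicture}
\caption{\emph{Left:} the tour of an isolated cell $H_3$, where $c_0=t_2$,
$m_5=t_1$ and $c_5=t_0$. \emph{Middle:} entering and leaving a child $Q$ in
$\sA_n$. \emph{Right:} the same in $\sB_n$ and $\sC_n$.}
\label{fig:notation}
\end{figure}

%----------------------------------------------------------------------
\subsection{First pass: covering the rims and tracks}\label{sec:tour}
%----------------------------------------------------------------------

We start the path with the triangle $t_2,t_1,w_0$ of the root, and run
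Algorithm~\ref{alg:tour} on the root. A vertex is \emph{visited} once it is on
the path. The calls follow the order of Section~\ref{sec:order}.

\begin{algorithm}[t]
\caption{The greedy tour}\label{alg:tour}
\begin{algorithmic}[1]
\Procedure{Tour}{$P$}\Comment{the path ends at $w_0$ and contains $t_1,t_2$}
  \For{$i=0,\dots,\ell-1$}
    \State append $c_i$ (if it exists) and $m_i$, skipping visited vertices
      \label{l:sweep}
    \If{$m_i$ is the vertex $y$ of the door $(x,y,z)$ to a child $Q$}
      \State in $\sB_n$ and $\sC_n$ only, append $t_2^Q$ and $t_1^Q$
        \label{l:in}
      \State append $w_0^Q$ and call \Call{Tour}{$Q$}\label{l:call}
      \State in $\sB_n$ and $\sC_n$ only, append $z$\label{l:out}
    \EndIf
    \State append $w_{i+1}$\label{l:next}
  \EndFor
  \State append $t_0$\label{l:exit}
\EndProcedure
\end{algorithmic}
\end{algorithm}

Say that the vertices appended in lines~\ref{l:in} and~\ref{l:call} are
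\emph{laid} by $Q$, the first three of the path by the root, and the others by
$P$. A cell lays only its own vertices. It goes round its rim counterclockwise
from $t_1$, leaving no vertex unvisited. Together with Lemma~\ref{lem:order}(a),
this gives the following invariant.

\begin{quote}
$(\ast)$ The rim of a finished cell is entirely visited. When the path reaches
the vertex $w_i$ of $P$, the rim of $P$ is visited from $t_1$ to $m_{i-1}$. The
next rim vertex is also visited if it is $t_2$, or the vertex $z$ of a door just
used. Any other visited vertex of the rim lies in the parent of $P$ or in a
finished cell; this happens only in $\sA_n$.
\end{quote}

\begin{lemma}\label{lem:tour}
The resulting path is guided, and its vertices are exactly the rims and tracks of
the cells of the shape.
\end{lemma}

\begin{proof}
Each tour covers the rim and the track of its cell. We check, in order of
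execution, that every appended vertex is new and every step is guided. Track
vertices are new because they belong to only one cell.

\emph{Going round the cell.} Suppose that the path has just reached $w_i$, with
$i<\ell$. We claim that
\begin{equation}\label{eq:closed}
\text{if $c_i$ exists and $m_i$ is visited, then $c_i$ is visited.}
\end{equation}
In that case $m_i$ is a non-corner vertex of one of the sides $1,\dots,5$, and it
does not directly follow $m_{i-1}$. By $(\ast)$, the cell facing that side is
finished and shares the side with $P$. So the whole side is visited, including
$c_i$.

If $i>0$, the first two vertices of~\eqref{eq:fan} are visited. If $i=0$, drop
the first one; the list then begins with $t_1,t_2$, which are visited.
By~\eqref{eq:closed}, the visited vertices form an initial segment of the list.
So Lemma~\ref{lem:fan} applies to line~\ref{l:sweep}, and also to
line~\ref{l:next} when no door is used.

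\emph{Using a door.} Let $m_i=y$. This is a non-corner vertex of a side facing
the unstarted cell $Q$. By $(\ast)$ it was unvisited before line~\ref{l:sweep},
so the path now ends at $y$. The vertex $x$ is visited, and the inner apexes of
$xy$ and $yz$ are $w_i$ and $w_{i+1}$. In $\sA_n$ the tour of $Q$ ends at
$t_0^Q=z$, and the steps into and out of it are
\[
y\st{w_i,\,x}w_0^Q
\qquad\text{and}\qquad
z\st{w_\ell^Q,\,y}w_{i+1}.
\]
In $\sB_n$ and $\sC_n$ they are
\[
y\st{w_i,\,x}t_2^Q\st{x,\,y}t_1^Q\st{y,\,t_2^Q}w_0^Q
\qquad\text{and}\qquad
t_0^Q\st{w_\ell^Q,\,t_1^Q}z\st{t_1^Q,\,y}w_{i+1},
\]
where $t_2^Q$, $t_1^Q$ and $z$ are new because the cells are disjoint.

\emph{Leaving the cell.} Line~\ref{l:exit} is the step
$w_\ell\st{w_{\ell-1},\,m_{\ell-1}}t_0$. The cell $P$ has not laid $t_0$ before,
since its doors are on sides $2$, $3$ and $4$. In $\sA_n$, two other cells
contain $t_0$. The one facing side~$5$ is not started, by
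Lemma~\ref{lem:order}(c). The one facing side~$0$ is outside the shape if $P$ is
the root. Otherwise it is the parent, which has stopped at the vertex $y$ just
before $z=t_0$. So $t_0$ is new. \qed
\end{proof}

We record one more consequence. The vertex $m_{\ell-1}$ is a non-corner vertex of
side~$5$, which has no door and faces an unstarted cell. By $(\ast)$ it is
unvisited when the path reaches $w_{\ell-1}$. Hence
\begin{equation}\label{eq:end}
\text{the tour of every cell ends with } m_{\ell-1},\ w_\ell,\ t_0 .
\end{equation}

%----------------------------------------------------------------------
\subsection{Second pass: filling the cells}\label{sec:fill}
%----------------------------------------------------------------------

Let $K$ be a hexagon, and list $\partial K$ in either direction as
$v_0,\dots,v_\ell$, ending at a corner. The \emph{turning index} $h$ of this list
is the index of its last non-corner vertex. If $K$ is a translate of $H_2$, which
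has only corners, put $h=\ell-1$. So $h=\ell-1$, except that $h=\ell-2$ is
possible when $K$ is a translate of $H'_2$. In every case
$v_{h+1},\dots,v_\ell$ are corners, and their only neighbor in $K^\circ$ is the
inner apex $u$ of $v_hv_{h+1}$.

\begin{lemma}[Filling]\label{lem:fill}
Let a guided path end at $v_h$, meet $K$ exactly in $v_0,\dots,v_h$, and contain
the outer apex $e$ of $v_{h-1}v_h$. Then it has a guided extension that runs
through all of $K^\circ$, ending at $u$, and then steps to $v_{h+1}$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. If $K^\circ=\{u\}$, take
$v_h\st{e,\,v_{h-1}}u\st{v_{h-1},\,v_h}v_{h+1}$.

Otherwise $v_h$ has a second neighbor $u_0$ in $K^\circ$, the inner apex of
$v_{h-1}v_h$. It is next to $u$ on the cycle $\partial K^\circ$. List this cycle
as $u_0,\dots,u_r=u$ and take
\[
v_h\st{e,\,v_{h-1}}u_0\longrightarrow u_1\longrightarrow\cdots
\longrightarrow u_r\st{u_0,\,v_h}v_{h+1}.
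\]
For $j<r$, the neighbors of $u_j$ outside $K^\circ$ are at least two consecutive
ones, and the last of them is next to $u_{j+1}$. They lie in
$\{v_0,\dots,v_h\}$, because $u_j\neq u$. So the middle steps are guided too.

If $K^\circ$ is a triangle, we are done. Otherwise $K^\circ$ is a hexagon and
$u_r$ is one of its corners. Let $h'<r$ be the turning index of $u_0,\dots,u_r$.
The outside neighbors of $u_{h'}$ are visited, so the induction hypothesis
applies to the part of the path that ends at $u_{h'}$. It inserts
$K^{\circ\circ}$ between $u_{h'}$ and $u_{h'+1}$. The later steps keep their
supports and bouncers. \qed
\end{proof}

\begin{lemma}\label{lem:ham}
Some guided path has vertex set $\Lambda(S)$.
\end{lemma}

\begin{proof}
Take the path of Lemma~\ref{lem:tour}. For each cell $P$, it remains to insert
$P^{\circ\circ}$. Call a track edge $w_hw_{h+1}$ of $P$ \emph{open} if the path
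contains one of
\[
w_h,\,w_{h+1}\qquad\text{or}\qquad w_h,\,m_h,\,w_{h+1},\,c_{h+1}
\]
as consecutive vertices. Suppose that the part of the path up to $w_h$ has a
guided extension $D,w_{h+1}$, where the sequence $D$ lies in $P^\circ$ and ends
at the inner apex $u$ of $w_hw_{h+1}$. To \emph{splice in} $D$ is to replace the
block above by
\[
w_h,\,D,\,w_{h+1}\qquad\text{or}\qquad
w_h,\,D,\,w_{h+1}\st{u,\,w_h}m_h\st{w_h,\,w_{h+1}}c_{h+1},
\]
respectively. All other steps stay guided, since no vertex that preceded the
start of such a step has ceased to do so.

\smallskip
\emph{Case 1: $P^\circ$ is not a translate of $H_2$.} Let $h$ be the turning
index of $w_0,\dots,w_\ell$, so that $w_h$ is not a corner. We show that
$w_hw_{h+1}$ is open. If $h=\ell-1$, this follows from~\eqref{eq:end}. If
$h=\ell-2$, the scheme is $\sC_3$, and side~$4$ of $P$ is $s_0,s_1,s_2,s_3$ with
$m_h=s_2\neq y$ and $c_{h+1}=s_3$. If this side has a door, then $m_h=z$ is
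already visited and $w_{h+1}$ follows $w_h$. If not, the path runs through
$w_h,m_h,w_{h+1},c_{h+1}$, as the cells are disjoint.

Now Lemma~\ref{lem:fill}, with $K=P^\circ$ and $e=m_{h-1}$, gives a sequence $D$
that covers $P^{\circ\circ}$. Splice it in.

\smallskip
\emph{Case 2: $P^\circ$ is a translate of $H_2$.} Only the center $o$ is missing
(Fig.~\ref{fig:notation}, left). If $m_1$ is already visited when the path
reaches $w_1$, then $w_2$ follows $w_1$ by~\eqref{eq:closed}, and we splice in
\[
w_1\st{m_0,\,w_0}o\st{w_0,\,w_1}w_2 .
\]

Otherwise $w_0w_1$ is open. Indeed, $c_0=t_2$ is visited and side~$1$ has no
door. So either $w_1$ follows $w_0$, or $m_0$ was unvisited and the path runs
through $w_0,m_0,w_1$. In the latter case $c_1$ comes next: if it were already
visited, then by $(\ast)$ it would lie in a finished cell, whose rim would
contain $m_0$ or $m_1$. We splice in
\[
w_0\st{t_2,\,t_1}w_5\st{t_1,\,w_0}o\st{w_5,\,w_0}w_1 ,
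\]
and delete the later occurrence of $w_5$. By~\eqref{eq:end}, the deletion creates
just one step, $m_4\st{w_4,\,w_5}t_0$, which is guided.

\smallskip
Finally, the changes for different cells do not interfere. The change for $P$
removes only steps with an end in $P^\circ$, and reverses the order of two
vertices only if one of them is in $P^\circ$. It relies only on steps with an end
in $P^\circ$ and on the order of the vertices of $P$. For any other cell $P'$,
the set $P'^\circ$ is disjoint from $P$, and so has no neighbor in $P^\circ$.
We may therefore make the changes one after the other. \qed
\end{proof}

Lemmas~\ref{lem:beads} and~\ref{lem:ham} together prove Theorem~\ref{thm:main}.
The proof is constructive. Both passes use a constant number of lookups and list
operations per vertex, so the transcript is obtained with $O(|\Lambda(S)|)$ such
operations.

\end{document}
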